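# Knizhnik–Zamolodchikov Equations from the RG-Flow around Affine Gaudin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop renormalisation of affine Gaudin $\sigma$-models under an arbitrary small deformation of their metric and $B$-field, which in general breaks both integrability and Poisson-Lie symmetry. The linearised flow splits into independent equations, one for each pair of a chiral and an anti-chiral zero of the twist function. Each is a Knizhnik–Zamolodchikov equation at level zero, with adjoint insertions at these two zeroes. For deformations within $\mathcal E$-models we solve it in closed form. In particular, the semi-magic square which measures the distance from the integrable models is an RG-invariant at first order. The result extends to gauged models and to spectral curves of any genus. The same method identifies the Perelman operator of these models with a quantum Hitchin Hamiltonian, as conjectured by Bonelli, Lacroix, Pedroni and Tanzini.

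## 1 Introduction

Solvable field theories are rare, and much of their value lies in what they teach us about the unsolvable theories nearby. For the two-dimensional $\sigma$-model
$$S=\frac1{4\pi\alpha'}\int \mathrm d^2\sigma\,(g_{ij}+B_{ij})\,\partial_+x^i\partial_-x^j\,,\tag{1.1}$$
the first thing to know about a nearby theory is how it runs under the renormalisation group (RG). At one loop, the derivative of $g+B$ with respect to $t=\alpha'\log\mu$ is the Ricci tensor of the connection with torsion $H=\mathrm dB$. Integrable models form finite-dimensional families in the infinite-dimensional space on which this flow acts. A large class of them comes from affine Gaudin models [1–3] or 4d Chern-Simons theory [4]. Its main data are a simple Lie algebra $\mathfrak g$ and a twist 1-form $\omega=\varphi(z)\mathrm dz$.

The flow along these families is by now well understood. Hassler, Lacroix and Vicedo [5] proved one-loop stability for twist functions with arbitrary finite poles, following [6,7]. They described the directions tangent to the family by curious matrices, and the transverse ones by semi-magic squares. The flow was reformulated through the periods of $\omega$, following a conjecture of Costello, and established for more general rational and elliptic models [8–11]. Two-loop stability was found for models on $G\times G$ [12], and Costello and Liniado have proposed the planar flow to all loops [13]. These results describe the motion along the integrable family. Here we ask:

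> How does the RG-flow act on a deformation which breaks integrability?

Partial answers exist for $\lambda$-deformations. Anomalous dimensions of current bilinears and primary fields were computed in [14], where an underlying integrable spin chain was also anticipated. For scalar functions on the target, Bonelli, Lacroix, Pedroni and Tanzini [15] conjectured that the Perelman operator is a quantum Hitchin Hamiltonian. They checked this for $\mathrm{SL}(2)$ on spheres with up to six punctures.

We answer the question at one loop and at first order in the deformation, for arbitrary $\delta g$ and $\delta B$. Such a deformation is a collection of $\mathfrak g\otimes\mathfrak g$-valued functions $X_{ab}$ on the target, labelled by a chiral zero $x_a$ and an anti-chiral zero $y_b$ of $\varphi$. We show that, up to diffeomorphisms and $B$-field gauge transformations,
$$\frac{\mathrm dX_{ab}}{\mathrm dt}=\sum_{a'}\operatorname*{res}_{z=x_{a'}}\frac{\mathbb S_{ab}(z)^2}{\varphi(z)}\;X_{ab}\,.\tag{1.2}$$
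Here $\mathbb S_{ab}$ is the Lax operator of a finite quantum Gaudin model, with sites at the poles of $\varphi$ and two adjoint sites at $x_a$ and $y_b$. Equation (1.2) is the Knizhnik–Zamolodchikov (KZ) equation at level zero, restricted to the RG trajectory.

Section 2 linearises the flow around a general $\mathcal E$-model, and section 3 recalls the affine Gaudin models. In section 4 we derive (1.2) and solve it. There the stability result of [5] is strengthened to a conservation law for the transverse directions. Section 5 extends (1.2) to arbitrary spectral curves and proves the operator identity conjectured in [15]. The longer computations are collected in two appendices.

## 2 $\mathcal E$-models and their deformations

### 2.1 Generalised frames and the one-loop flow

A metric and a $B$-field on $M$ amount to an orthogonal splitting $V_+\oplus V_-$ of the generalised tangent bundle. We use the form of the one-loop flow given by Ševera and Valach [16, section 3]. For sections $u$ of $V_+$ and $v$ of $V_-$ it reads $\langle\dot u,v\rangle=\beta(u,v)$, with
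$$\beta(u,v)=\operatorname{div}[v,u]_+-v\cdot\operatorname{div}u-\operatorname{Tr}_{V_+}[[\,\cdot\,,v]_-,u]_+\,.\tag{2.1}$$
The dot over $u$ denotes $\mathrm d/\mathrm dt$, the bracket is the Dorfman bracket, and $\operatorname{div}$ is any divergence. A generalised vector field $\chi$ generates a diffeomorphism and a $B$-field gauge transformation, under which $\beta$ shifts by $\delta_\chi=\langle[\chi,u],v\rangle$. We call such terms pure gauge. Changing the divergence only produces terms of this kind.

Let $(e_{\hat A})=(e_p,e_{\bar q})$ be a frame adapted to $V_+\oplus V_-$, with a constant pairing which we use to raise indices. We write $D_{\hat A}$ for the corresponding vector fields and set $C_{\hat A\hat B\hat C}=\langle[e_{\hat A},e_{\hat B}],e_{\hat C}\rangle$. With $\operatorname{div}e_{\hat A}=0$, equation (2.1) becomes (see also [17])
$$\beta_{p\bar q}=C_{pr\bar s}\,C_{\bar q}{}^{r\bar s}-D^rC_{p\bar qr}\,.\tag{2.2}$$

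In an $\mathcal E$-model, $M=\mathbb H\backslash\mathbb D$ and the $C$'s are the structure constants $F$ of the Lie algebra $\mathfrak d$ of $\mathbb D$. In particular, $[D_{\hat A},D_{\hat B}]=F_{\hat A\hat B}{}^{\hat C}D_{\hat C}$. We let the frame run as $\dot e_{\hat A}=\beta_{\hat A}{}^{\hat B}e_{\hat B}$, where $\beta$ is skew-symmetric and has only mixed components.

### 2.2 Linearised flow

Every infinitesimal deformation of $g$ and $B$ can be written as
$$e'_{\hat A}=e_{\hat A}+X_{\hat A}{}^{\hat B}e_{\hat B}\,,\qquad X_{p\bar q}=-X_{\bar qp}\,,\qquad X_{pr}=X_{\bar q\bar s}=0\,,\tag{2.3}$$
with arbitrary functions $X_{p\bar q}$ on $M$. Expanding fluctuations in the generalised frame is an idea familiar from Kaluza-Klein spectrometry [18].

As in DeTurck's trick, we add a pure gauge term linear in $X$. Appendix A shows that the flow then becomes
$$\begin{aligned}\dot X_{p\bar q}={}&-D^rD_rX_{p\bar q}+2F_{\bar q\bar sr}D^rX_p{}^{\bar s}+2F_{sp\bar r}D^{\bar r}X^s{}_{\bar q}\\&-F_{\bar q}{}^{r\bar s}F_{\bar u\bar sr}X_p{}^{\bar u}+F_p{}^{\bar sr}F_{ur\bar s}X^u{}_{\bar q}+2\mathcal R_{pr\bar q\bar s}X^{r\bar s}\,,\end{aligned}\tag{2.4}$$
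where
$$\mathcal R_{pr\bar q\bar s}=F_{pr}{}^{\bar u}F_{\bar q\bar s\bar u}-F_{p\bar s}{}^uF_{\bar qru}-F_{p\bar q}{}^uF_{r\bar su}\,.\tag{2.5}$$
For a general $\mathcal E$-model, this system couples all components of $X$.

## 3 Affine Gaudin models

### 3.1 Zeroes basis

We consider the models of [5]. The twist function has finite poles $z_1,\dots,z_n$ of arbitrary orders $n_i$, tends to $\lambda^{-1}$ at infinity, and has $2N$ simple real zeroes $\zeta_A$. Half of them are chiral, with $\epsilon_A=+1$, and are called $x_a$. The others are anti-chiral, with $\epsilon_A=-1$, and are called $y_b$. The letters $a$ and $b$, with or without primes, always refer to these two types. With $L_A^2=-\epsilon_A/\varphi'(\zeta_A)$ we have
$$\frac1{\varphi(z)}=\lambda-\sum_a\frac{L_a^2}{z-x_a}+\sum_b\frac{L_b^2}{z-y_b}\,.\tag{3.1}$$

Let $t_\alpha$ be a basis of $\mathfrak g$. We normalise the invariant form $\kappa$ by $f_{\alpha\gamma\delta}f_\beta{}^{\gamma\delta}=2c\,\kappa_{\alpha\beta}$, where $c$ is the dual Coxeter number. Dots and squares denote contraction with $\kappa$, so that $T^2=-2c$ in the adjoint representation.

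The algebra $\mathfrak d$ consists of the $\mathfrak g$-valued functions near the $z_i$, modulo those vanishing to order $n_i$. Its pairing is $\sum_i\operatorname{res}_{z_i}\kappa(u,v)\,\omega$. The zeroes basis is $e_{\alpha A}=t_\alpha L_A/(z-\zeta_A)$, and $V_+$ is spanned by the $e_{\alpha a}$. In this basis the pairing is $\epsilon_A\delta_{AB}\kappa_{\alpha\beta}$ and the structure constants are $f_{\alpha\beta\gamma}F_{ABC}$. The symmetric tensor $F_{ABC}$ vanishes when its three indices differ, while [5]
$$F_{AAB}=\frac{\epsilon_AL_B}{\zeta_A-\zeta_B}\,,\qquad F_{AAA}=\frac1{L_A}\Big(\lambda-\sum_{B\neq A}\frac{\epsilon_BL_B^2}{\zeta_A-\zeta_B}\Big)\,.\tag{3.2}$$

Let $T_{\alpha[i,m]}$ be the vector field on $M$ generated by $t_\alpha(z-z_i)^m$ at the pole $z_i$. These vector fields assemble into a Gaudin Lax operator,
$$S_\alpha(z)=\sum_{i=1}^n\sum_{m=0}^{n_i-1}\frac{T_{\alpha[i,m]}}{(z-z_i)^{m+1}}\,,\qquad D_{\alpha A}=-L_A\,S_\alpha(\zeta_A)\,.\tag{3.3}$$

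### 3.2 Flow of the twist function

The result of [5] can be written as $\dot\varphi=\partial_z(f_\pm\varphi)$, where
$$f_+(z)=c\lambda+2c\sum_b\frac{L_b^2}{z-y_b}\,,\qquad f_-(z)=-c\lambda+2c\sum_a\frac{L_a^2}{z-x_a}\,.\tag{3.4}$$
Both signs give the same flow, since $f_+-f_-=2c/\varphi$. Expanding around the poles and zeroes gives $\dot z_i=-f_\pm(z_i)$ and
$$\dot x_a=-f_+(x_a)\,,\quad \dot L_a=-f_+'(x_a)L_a\,,\quad \dot y_b=-f_-(y_b)\,,\quad \dot L_b=-f_-'(y_b)L_b\,.\tag{3.5}$$
We will also need the combination
$$W_{ab}=\frac1{x_a-y_b}\Big(\lambda+\sum_{a'}\frac{L_{a'}^2}{x_{a'}-y_b}+\sum_{b'}\frac{L_{b'}^2}{x_a-y_{b'}}\Big)=-\frac1{2c}\frac{\mathrm d}{\mathrm dt}\log|x_a-y_b|\,.\tag{3.6}$$

The algebras $\mathfrak d$ at different scales are identified by the derivative $\partial_t-f_\pm\partial_z$, which preserves their bracket and pairing. By (3.5),
$$(\partial_t-f_+\partial_z)\,e_{\alpha a}=\sum_b\frac{2cL_aL_b}{(x_a-y_b)^2}\,e_{\alpha b}\,,$$
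and likewise for $e_{\alpha b}$. The zeroes basis therefore runs with mixed components only, as section 2 requires. These components are $\kappa_{\alpha\beta}\beta_{ab}$, with $\beta_{ab}=-2cL_aL_b/(x_a-y_b)^2$.

## 4 Renormalisation of arbitrary deformations

### 4.1 Decoupling

We now evaluate (2.4) for affine Gaudin models. We collect the components with $p=(\alpha,a)$ and $\bar q=(\beta,b)$ into a function $X_{ab}:M\to\mathfrak g\otimes\mathfrak g$. The adjoint actions on the two factors are denoted by $T_1$ and $T_2$. For example, $(T_{1\gamma}X)_{\alpha\beta}=f_{\gamma\sigma\alpha}X^\sigma{}_\beta$.

**The first five terms.** A structure constant with indices of both chiralities vanishes unless its two indices of equal chirality belong to the same zero. Hence these terms preserve the pair $(a,b)$. Raising an anti-chiral index costs a sign. By (3.2), (3.3) and (3.5), the five terms act on $X_{ab}$ as
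$$-\sum_{a'}L_{a'}^2S(x_{a'})^2\,,\qquad-2\sum_{a'}\frac{L_{a'}^2\,S(x_{a'})\cdot T_2}{x_{a'}-y_b}\,,\qquad-2\sum_{b'}\frac{L_{b'}^2\,S(y_{b'})\cdot T_1}{y_{b'}-x_a}\,,$$
$$\sum_{a'}\frac{2cL_{a'}^2}{(x_{a'}-y_b)^2}=\frac{\dot L_b}{L_b}\,,\qquad\sum_{b'}\frac{2cL_{b'}^2}{(y_{b'}-x_a)^2}=\frac{\dot L_a}{L_a}\,.\tag{4.1}$$

**The curvature term.** Take $r=(\gamma,a')$ and $\bar s=(\delta,b')$. Each term of (2.5) vanishes unless $a=a'$. The Jacobi identity of $\mathfrak g$ combines the last two terms, giving
$$\mathcal R_{pr\bar q\bar s}=-\delta_{aa'}\,f_{\alpha\gamma}{}^\varepsilon f_{\beta\delta\varepsilon}\Big(\sum_{b''}F_{aab''}F_{bb'b''}+F_{aab}F_{aab'}\Big)\,.\tag{4.2}$$
For $b\neq b'$, the bracket equals
$$L_bL_{b'}\Big(\frac{-1}{(x_a-y_b)(y_b-y_{b'})}+\frac{-1}{(x_a-y_{b'})(y_{b'}-y_b)}+\frac1{(x_a-y_b)(x_a-y_{b'})}\Big)=0\,.$$
For $b=b'$, each term with $b''\neq b$ combines with the corresponding term in $F_{bbb}$ into $L_{b''}^2/\big((x_a-y_b)(x_a-y_{b''})\big)$. The bracket is then $W_{ab}$. Thus the curvature term is also diagonal, and it acts as $2W_{ab}\,T_1\cdot T_2$.

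**The result.** We have shown that $\dot X_{ab}=\Gamma_{ab}X_{ab}$, with
$$\begin{aligned}\Gamma_{ab}={}&-\sum_{a'}L_{a'}^2\Big(S(x_{a'})+\frac{T_2}{x_{a'}-y_b}\Big)^2\\&-\sum_{b'}L_{b'}^2\Big(\frac{2S(y_{b'})\cdot T_1}{y_{b'}-x_a}+\frac{T_1^2}{(y_{b'}-x_a)^2}\Big)+2W_{ab}\,T_1\cdot T_2\,.\end{aligned}\tag{4.3}$$
This is the operator announced in (1.2):
$$\boxed{\;\Gamma_{ab}=\sum_{a'}\operatorname*{res}_{z=x_{a'}}\frac{\mathbb S_{ab}(z)^2}{\varphi(z)}\,,\qquad\mathbb S_{ab}(z)=S(z)+\frac{T_1}{z-x_a}+\frac{T_2}{z-y_b}\;}\tag{4.4}$$

To check this, expand the square in (4.4). The terms without $T_1$ give the first line of (4.3). The terms $S\cdot T_1$ and $T_1^2$, divided by $\varphi$, are regular at the $z_i$ and decay as $z^{-2}$. Their residues at the $x_{a'}$ therefore sum to minus those at the $y_{b'}$, which gives the second sum. Finally, by (3.1), the residues of $1/\big(\varphi(z)(z-x_a)(z-y_b)\big)$ at the $x_{a'}$ sum to $W_{ab}$.

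The derivation holds for all pole orders and every choice of $\mathbb H$. It also shows that $\Gamma_{ab}$ is a linear combination of commuting quadratic Gaudin Hamiltonians.

### 4.2 Knizhnik–Zamolodchikov equations

Suppose that $S(z)=\sum_iT^{(i)}/(z-z_i)$ has only simple poles. This is the case if all $n_i=1$. It also holds for the coupled models on $G^N$ [2], where all $n_i=2$ and the generators $T_{\alpha[i,1]}$ act trivially. Higher poles of $S$ lead instead to irregular singularities.

If two points $z$ and $z'$ move with velocity $-f_-$, then
$$\frac{\mathrm d}{\mathrm dt}\log(z-z')=2c\sum_{a}\frac{L_{a}^2}{(x_{a}-z)(x_{a}-z')}\,.\tag{4.5}$$
The same formula holds for $-f_+$, with the anti-chiral zeroes in the sum. The poles move with both velocities, $y_b$ with the first and $x_a$ with the second.

Set $z_{n+1}=x_a$, $z_{n+2}=y_b$, $T^{(n+1)}=T_1$ and $T^{(n+2)}=T_2$. By (4.5) and (3.6), every cross term in (4.3) equals
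$$-\frac1c\,T^{(i)}\cdot T^{(j)}\,\frac{\mathrm d}{\mathrm dt}\log(z_i-z_j)\,.$$
The remaining terms are the last two entries of (4.1) and $\sum_{i\le n}\Delta_i\,\dot r_i/r_i$, where
$$\Delta_i=-\frac{(T^{(i)})^2}{2c}\,,\qquad r_i=\exp\Big(-\!\int\! f_-'(z_i)\,\mathrm dt\Big)\,.$$
At a double pole, $\dot\varphi=\partial_z(f_-\varphi)$ shows that $r_i$ is proportional to the coefficient of $(z-z_i)^{-2}$ in $\varphi$.

The flow is therefore solved by
$$X_{ab}(t)=L_aL_b\prod_{i=1}^nr_i^{\Delta_i}\;\Psi_{ab}(z_1,\dots,z_n,x_a,y_b)\,,\tag{4.6}$$
where $\Psi_{ab}$ is any solution of
$$c\,\frac{\partial\Psi_{ab}}{\partial z_i}=-\sum_{j\neq i}\frac{T^{(i)}\cdot T^{(j)}}{z_i-z_j}\,\Psi_{ab}\,,\qquad i=1,\dots,n+2\,.\tag{4.7}$$
Our generators are anti-Hermitian, so this is the KZ system [19] with $k+c=c$, that is, at level zero. The $\Delta_i$ are the level-zero conformal weights, and $L_a$, $L_b$ are the scale factors of two fields of weight one.

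For compact $G$, the Peter–Weyl theorem splits the functions on $G^N$ into finite-dimensional blocks. Since (4.7) is flat, any initial value in a block extends to a solution. Hence (4.6) is the general solution, and the evolution operator of the linearised Ricci flow is a KZ holonomy. The integrals of Schechtman and Varchenko [20] provide explicit solutions.

**Example.** The principal chiral model with Wess-Zumino term has $\varphi=-(z-x)(z-y)/z^2$. Its coupling is $m=x-y$ and its level is $k=x+y$. Writing $T_0$ for the generator at the pole, (4.3) becomes
$$\Gamma=-\frac1m\Big(T_0-\frac ymT_1+\frac xmT_2\Big)^2+\frac{2xy}{m^3}\,T_1\cdot T_2\,.\tag{4.8}$$
At the conformal point $y=0$ this is $-(T_0+T_2)^2/k$, the one-loop anomalous dimension in the WZW model.

At $k=0$ it is $(c/m)(\Delta_0+\Delta_{\rm tot}-1)$, where $\Delta_{\rm tot}$ is the weight of $T_0+T_1+T_2$. Since $\dot m=c$, we get $\delta g\propto mX\propto m^{\Delta_0+\Delta_{\rm tot}}$. For $\mathrm{SU}(2)$ this reproduces the Lichnerowicz eigenvalues $2j(j+1)+2j'(j'+1)$ of the unit three-sphere.

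### 4.3 Conserved semi-magic squares

Constant $X$ describe all deformations which stay within the class of $\mathcal E$-models. They are annihilated by $S(z)$, so for arbitrary poles only the last two entries of (4.1) and the curvature term survive. Let $\Delta=-(T_1+T_2)^2/2c$, so that $T_1\cdot T_2=c\,(2-\Delta)$. Using (3.6) we find
$$\boxed{\;X_{ab}(t)=L_aL_b\,|x_a-y_b|^{\Delta-2}\,I_{ab}\;}\tag{4.9}$$
with constant $I_{ab}\in\mathfrak g\otimes\mathfrak g$. Each irreducible component of $\mathfrak g\otimes\mathfrak g$ thus runs with its own Casimir exponent.

The $\mathfrak g$-factorised models of [5] correspond to $X_{ab}\propto\kappa$. For them $\Delta=0$ and the gauge terms of appendix A vanish. Treating $X_{ab}$ as a number, we conclude that
$$X'_{ab}=-\frac{(x_a-y_b)^2}{L_aL_b}\,X_{ab}\qquad\text{satisfies}\qquad\dot X'_{ab}=0\,.\tag{4.10}$$

The matrix $X'$ decomposes uniquely into a curious matrix, of the form $u_a-v_b$, and a semi-magic square $Z$ with vanishing row and column sums. By [5], the first part is tangent to the affine Gaudin models and the second is transverse to them. The stability result of [5] says that $Z=0$ is preserved. Equation (4.10) says that every value of $Z$ is preserved at first order.

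More precisely, deform the model with twist function $\varphi(0)$ by $\varepsilon Z$. At time $t$ it has become the model with twist function $\varphi(t)$, deformed by the same $\varepsilon Z$. The error is $O(\varepsilon^2)$, uniformly on compact parts of the trajectory. We obtain $(N-1)^2$ first-order RG-invariants, and the running of $\varphi$ receives no correction at order $\varepsilon$.

**Attraction.** Equation (4.10) can be rewritten as $X_{ab}=X'_{ab}\,\beta_{ab}/2c$. If a trajectory approaches a fixed point, every linearised $\mathfrak g$-factorised deformation therefore decays at least as fast as the $\beta$-function.

**Quantum corrections.** The higher-loop criterion of [5] assumes that the embedding of affine Gaudin models is not corrected. At two loops we can drop this assumption. A term $\alpha'\beta^{(2)}$ in the flow turns (4.10) into $\dot X'=\alpha'\beta^{(2)\prime}$, with $\beta^{(2)}$ rescaled in the same way as $X$. The curious part is absorbed in the running of $\varphi$. Hence the corrected embedding $X'=\alpha'Z(\varphi)$ is stable exactly when $\dot Z$ equals the semi-magic part of $\beta^{(2)\prime}$.

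## 5 Arbitrary spectral curves

### 5.1 Loop algebra description

Let $\omega$ be a meromorphic 1-form on a compact Riemann surface, with simple zeroes and equally many of each chirality. As before, the poles define a Lie algebra $\mathfrak d$, in which we fix a maximally isotropic subalgebra $\mathfrak h$. No pole is singled out, so gauged models are included. We work locally and holomorphically on the complexified target. The construction below is a loop group version of the dressing cosets of [21].

Choose coordinates $w_A$ at the zeroes such that $\omega=-\epsilon_Aw_A\mathrm dw_A$, and set
$$\mathfrak L=\bigoplus_A\mathfrak g((w_A))\,,\qquad\mathfrak k=\bigoplus_A\mathfrak g[[w_A]]\,,\qquad\langle u,v\rangle=-\sum_A\operatorname*{res}_{\zeta_A}\kappa(u,v)\,\omega\,.$$
Then $\mathfrak k$ is isotropic, and $\mathfrak k^\perp$ consists of the series with at most simple poles.

Let $\mathcal P$ be the moduli space of $G$-bundles with a reduction to $\mathbb H$ at the poles and a formal trivialisation at each zero. The target is $M=\mathcal P/K$, where $K$ is the group of $\mathfrak k$. We keep only bundles whose reduction admits no infinitesimal automorphisms. We use three standard facts about uniformisation [22].

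1. The algebra $\mathfrak L$ acts transitively on $\mathcal P$ by vector fields $J(u)$. We write $J^A_{\alpha,n}=J(t_\alpha w_A^n)$. Any given function is annihilated by $J^A_{\alpha,n}$ for large $n$.

2. The stabiliser of a point consists of the sections of the adjoint bundle which are regular away from the zeroes and take values in $\mathfrak h$ at the poles. By the residue theorem and Serre duality it equals its own orthogonal. Hence, for any two functions,
$$\sum_{A,n}\epsilon_A\,(J^A_n\Phi)\cdot(J^A_{-2-n}\Phi')=0\,.\tag{5.1}$$

3. Regluing the discs around the chiral zeroes along the vector field $2c/\omega$ deforms the curve and $\omega$ in a family labelled by $t$. It lifts to a vector field $\ell$ on the union of the spaces $\mathcal P$, with $\ell(t)=1$ and
$$[\ell,J(u)]=J(\partial u)\,,\qquad\partial=-2c\,w_a^{-1}\partial_{w_a}\ \text{at }x_a\,,\qquad\partial=0\ \text{at }y_b\,.\tag{5.2}$$

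The family in the third item is Costello's flow of periods [8,13].

**Generalised tangent bundle.** By (5.1), the maps $\mathcal P\to\mathfrak L$ form a Courant algebroid [23], with
$$\langle[u,v],s\rangle=\big\langle[u,v]_{\mathfrak L}+J(u)v-J(v)u,\,s\big\rangle+\langle J(s)u,v\rangle\,.\tag{5.3}$$
Its reduction by $K$ [23] has as sections the equivariant maps $\mathcal P\to\mathfrak k^\perp/\mathfrak k$. The reduction is an exact Courant algebroid on $M$, because $\mathfrak k$ meets the stabilisers trivially.

A section has components $u^{\hat A}$, with $\hat A=(\alpha,A)$. Equivariance means that $J_n$ annihilates them for $n>0$, while $J_0^A$ acts as minus the adjoint generator on indices attached to $\zeta_A$. In (5.3), the $\mathfrak k$-components of $u$, $v$ and $s$ cancel between the algebraic term and the derivative terms. With $D_{\alpha A}=J^A_{\alpha,-1}$ in this section, what remains is
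$$\langle[u,v],s\rangle=u^{\hat A}(D_{\hat A}v^{\hat B})s_{\hat B}-v^{\hat A}(D_{\hat A}u^{\hat B})s_{\hat B}+s^{\hat A}(D_{\hat A}u^{\hat B})v_{\hat B}\,.\tag{5.4}$$
We let $V_+$ and $V_-$ consist of the components at the chiral and anti-chiral zeroes. On the open set where they are transverse to $T^*M$, they define a $\sigma$-model.

**Lax connection.** Lift a field configuration to $\mathcal P$. Its light-cone derivatives are $J(\mathcal L_\pm)$ for unique $\mathcal L_\pm\in V_\pm\oplus\mathfrak k$, and the curvature of $\mathcal L$ lies in the stabiliser. The mixed components of (5.4) are the two connections with torsion $\pm H$ [16]. The field equations therefore say that this curvature has no poles. It then lies in $\mathfrak k$ as well, and so vanishes. Thus $\mathcal L$ is the Lax connection of 4d Chern-Simons theory [4], expanded at the zeroes.

**The sphere.** In genus zero the generic bundle is trivial, and $\mathcal P=(\mathbb H\backslash\mathbb D\times K)/G$. On the slice where the $K$-component is the identity, a rational function with poles at the zeroes acts through its image in $\mathfrak d$.

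### 5.2 Linearised flow

**Divergence.** Any divergence takes the form $\operatorname{div}u=(D_p+\xi_p)u^p$ on $V_+$, for some functions $\xi_p$ on $\mathcal P$. The left-hand side is $K$-invariant, whereas
$$J^a_{\gamma,1}(D_pu^p)=f_{\gamma\alpha}{}^\delta J^a_{\delta,0}u^{\alpha a}=-2c\,u_{\gamma a}\,.$$
Hence $\xi$ is equivariant, with the single exception
$$J^a_{\gamma,1}\,\xi_{\alpha a}=2c\,\kappa_{\gamma\alpha}\,.\tag{5.5}$$

**Comparing different scales.** We view $\xi$ as a map to $\mathfrak L$ with only simple poles at the $x_a$. Define $\nabla_tu=\ell u+\partial u-[\xi,u]$, which is a derivation of (5.3).

For constant $k\in\mathfrak k$, with linear Taylor coefficient $k_1$ at $x_a$, both $\partial k$ and $[\xi,k]$ have the polar part $-2c\,k_1w_a^{-1}$. For $[\xi,k]$ this follows from (5.5). So $\nabla_t$ preserves the $\mathfrak k$-valued sections and descends to the reduction. It identifies the generalised tangent bundles at different $t$, and in components it reads
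$$(\nabla_tu)_{\hat A}=(\ell-\xi^rD_r)u_{\hat A}+u^{\hat B}(D_{\hat B}\xi_{\hat A}-D_{\hat A}\xi_{\hat B})\,.\tag{5.6}$$

**The flow.** Deform $V_\pm$ as in (2.3), with equivariant $X$, and take $u=u^pe'_p$ and $v=v^{\bar q}e'_{\bar q}$. To first order in $X$, equation (5.6) gives
$$\langle\nabla_tu,v\rangle=u^pv^{\bar q}\big(\ell X_{p\bar q}+B_{p\bar q}\big)\,,\tag{5.7}$$
where
$$B_{p\bar q}=-D_{\bar q}\xi_p-\xi^rD_rX_{p\bar q}-X^r{}_{\bar q}(D_p\xi_r-D_r\xi_p)\,.$$
In appendix B.1 we evaluate (2.1) to the same order. Up to a pure gauge term linear in $X$,
$$\beta(u,v)=u^pv^{\bar q}\big(-\mathcal SX_{p\bar q}+B_{p\bar q}\big)\,,\qquad\mathcal S=\sum_{a}\big(J^{a}_{-1}\cdot J^{a}_{-1}+2J^{a}_{-2}\cdot J^{a}_0\big)\,.\tag{5.8}$$

At $X=0$ the two expressions agree, so the flow of periods provides the background solution that we need. At first order we obtain
$$\boxed{\;\ell X_{ab}=-\mathcal SX_{ab}=2c\sum_{a'}L^{(a')}_{-2}X_{ab}\;}\tag{5.9}$$
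Here $L^{(a')}_{-2}$ is the Sugawara operator at level zero at the point $x_{a'}$. Equation (5.9) equates a regluing of the curve with the corresponding Sugawara operator. It is thus the Knizhnik–Zamolodchikov–Bernard equation [19,22], with adjoint insertions at $x_a$ and $y_b$. Again, different pairs $(a,b)$ do not mix.

On the slice in genus zero, $\sum_nJ_nw^{-n-1}\mathrm dw$ acts on $X_{ab}$ as $-\mathbb S_{ab}(z)\,\mathrm dz$. The right-hand side of (5.9) then becomes (4.4), which we derived independently.

### 5.3 The Perelman operator

The conjecture of [15] concerns the operator
$$\hat H=-\tfrac12\Delta_g+\tfrac18\mathrm{Scal}_g-\tfrac1{96}H_{ijk}H^{ijk}\,.$$
We let it act on half-densities by means of the Riemannian volume. Ševera and Valach [16, section 4] showed that, for any non-vanishing half-density $\sigma$ and any adapted frame,
$$-4\sigma^{-1}\hat H\sigma=\operatorname{div}e^p\operatorname{div}e_p+2e^p\cdot\operatorname{div}e_p-\tfrac16C_{pqr}C^{pqr}-\tfrac12C_{pq\bar r}C^{pq\bar r}\,,\tag{5.10}$$
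where the divergence is that of $\sigma^2$. Appendix B.2 shows that for our models the right-hand side equals $\xi^p\xi_p+2D^p\xi_p$.

Now lift $D_p$ to half-densities by setting $\hat J_p(\Phi\sigma)=(D_p\Phi+\tfrac12\xi_p\Phi)\,\sigma$. This does not depend on the choice of $\sigma$. We obtain
$$\boxed{\;\hat H=-\sum_a\hat J^a_{-1}\cdot\hat J^a_{-1}\;}\tag{5.11}$$
By (5.5), $[J_{\gamma,1},\hat J_{\alpha,-1}]=f_{\gamma\alpha}{}^\delta J_{\delta,0}+c\,\kappa_{\gamma\alpha}$, which is the central term at the critical level $-c$. The right-hand side of (5.11) is thus a sum of critical Sugawara operators acting on half-densities. This is how the quadratic quantum Hitchin Hamiltonians are defined [24].

**Explicit form on the sphere.** Choose $z$ such that infinity is not a zero. Near $x_a$ we have
$$\frac{L_a}{z-x_a}=\frac1{w_a}+\text{const}-\frac16\{z,w_a\}\,w_a+O(w_a^2)\,,$$
where $\{z,w_a\}$ is the Schwarzian derivative at $w_a=0$. On the slice, $D_{\alpha a}$ is therefore $-L_aS_\alpha(x_a)$ minus the action of the regular parts of this function.

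The modes $J_0$ drop out of the traces $D_pu^p$ and $D^p\xi_p$, because $f_{\alpha\sigma}{}^\alpha=0$. It follows that $\xi_{\alpha a}$ is the divergence of $-L_aS_\alpha(x_a)$ on $\mathbb H\backslash\mathbb D$. By (5.5), the mode $J_1$ adds $\frac13c\dim\mathfrak g\sum_a\{z,w_a\}$ to $D^p\xi_p$. With $S$ acting on half-densities by Lie derivatives, we find
$$\hat H=\sum_a\operatorname*{res}_{x_a}\frac{S^2}\varphi-\frac{c\dim\mathfrak g}6\sum_a\{z,w_a\}\,.$$
Exchanging the chiralities and the sign of $\omega$ leaves $\hat H$ unchanged. Averaging the two expressions gives
$$\hat H=\sum_A\epsilon_A\operatorname*{res}_{z=\zeta_A}\frac{S(z)^2}{2\varphi(z)}-\frac{c\dim\mathfrak g}{12}\sum_A\{z,w_A\}\,.\tag{5.12}$$

This is the coordinate-free form of the identity conjectured in [15]. It holds for every $\mathfrak g$ and all pole orders, and it determines the constant left open there. For the example (4.8), the constant is $c\dim\mathfrak g\,(3m^2-k^2)/24m^3$. This agrees with $\frac18\mathrm{Scal}_g-\frac1{96}H_{ijk}H^{ijk}$ on the group manifold.

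## 6 Conclusion and perspectives

We have determined the one-loop RG-flow around affine Gaudin models at first order in an arbitrary deformation of the metric and $B$-field. It decouples over pairs of zeroes and is governed by KZ equations at level zero, in any genus. For $\mathcal E$-model deformations it is solved by (4.9), and the semi-magic squares of [5] become conserved quantities. In the scalar sector, the same structure at the critical level gives the Perelman operator.

Our analysis is limited to one loop, simple zeroes and first order in the deformation. It does not settle non-linear stability, which depends on the quadratic terms that couple different pairs of zeroes. Nor does it address the winding sectors or the choice of domain for $\hat H$ discussed in [15].

It would be interesting to combine (5.9) with the quantum spectral curves of [13]. This could show whether the KZ structure, and the invariants (4.10), survive at higher loops.

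## A Linearisation in a generalised frame

Under (2.3), the structure functions change by
$$\delta C_{\hat A\hat B\hat C}=X_{\hat A}{}^{\hat D}F_{\hat D\hat B\hat C}+D_{\hat A}X_{\hat B\hat C}+\text{cyclic}\,.$$
A pure gauge term reads
$$(\delta_\chi)_{p\bar q}=\chi^{\hat D}F_{\hat Dp\bar q}-D_p\chi_{\bar q}+D_{\bar q}\chi_p\,.$$
Since the background frame runs with mixed components only, the linearised flow is $\dot X_{p\bar q}=\delta\beta_{p\bar q}$. We abbreviate
$$Y_{p\bar q}=F_{\bar q\bar sr}D^rX_p{}^{\bar s}+F_{sp\bar r}D^{\bar r}X^s{}_{\bar q}\,.$$

The second term of (2.2) varies by
$$-D^rD_rX_{p\bar q}+D^rD_pX_{r\bar q}-F_{spr}D^rX^s{}_{\bar q}+F_{\bar q\bar sr}D^rX_p{}^{\bar s}+F_{\bar qp\bar s}D^rX_r{}^{\bar s}\,.$$
Commuting $D^r$ past $D_p$ turns this into $-D^rD_rX+Y+\delta_\chi$, with $\chi_p=0$ and $\chi_{\bar q}=-D^rX_{r\bar q}$.

For the first term of (2.2), introduce
$$\mathsf t_\pm=\langle[e_p,e_r],[e_{\bar q},e_{\bar s}]_\pm\rangle\,,\quad\mathsf u_\pm=\langle[e_p,e_{\bar s}],[e_{\bar q},e_r]_\pm\rangle\,,\quad\mathsf s_\pm=\langle[e_p,e_{\bar q}],[e_r,e_{\bar s}]_\pm\rangle\,.$$
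The derivative terms in its variation are
$$Y_{p\bar q}+D_p(F_{\bar q}{}^{r\bar s}X_{r\bar s})+D_{\bar q}(F_p{}^{r\bar s}X_{r\bar s})=Y_{p\bar q}+(\delta_{\chi'})_{p\bar q}-(\mathsf s_+-\mathsf s_-)X^{r\bar s}\,,$$
with $\chi'_p=F_p{}^{r\bar s}X_{r\bar s}$ and $\chi'_{\bar q}=-F_{\bar q}{}^{r\bar s}X_{r\bar s}$.

Rotating the free indices $p$ and $\bar q$ gives the fourth and fifth terms of (2.4). Rotating the contracted indices gives $(-\mathsf t_++\mathsf t_--\mathsf u_++\mathsf u_-)X^{r\bar s}$. The Jacobi identity states that
$$\mathsf t_++\mathsf t_-=\mathsf u_++\mathsf u_-+\mathsf s_++\mathsf s_-\,.$$
The total coefficient of $X^{r\bar s}$ is therefore $2(\mathsf t_--\mathsf u_+-\mathsf s_+)=2\mathcal R_{pr\bar q\bar s}$. Removing $\delta_{\chi+\chi'}$ leaves (2.4).

## B Curvature in the loop algebra frame

Throughout this appendix, $D$'s at different zeroes commute and $[D_{\alpha A},D_{\beta A}]=f_{\alpha\beta}{}^\gamma J^A_{\gamma,-2}$. For functions annihilated by all positive modes, (5.1) reads
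$$D_{\hat B}\Phi\,D^{\hat B}\Phi'=-\sum_A\epsilon_A\big(J^A_0\Phi\cdot J^A_{-2}\Phi'+J^A_{-2}\Phi\cdot J^A_0\Phi'\big)\,.\tag{B.1}$$

### B.1 Ricci tensor

We work to first order in $X$. Set $D'_{\hat A}=D_{\hat A}+X_{\hat A}{}^{\hat B}D_{\hat B}$ and $C_{\hat A\hat B\hat C}=D_{\hat A}X_{\hat B\hat C}+\text{cyclic}$. In the deformed frame, (5.4) gives
$$[v,u]_+^p=v^{\bar q}\big(D'_{\bar q}u^p+u^rC_{\bar qr}{}^p\big)\,,\qquad[u,v]_-^{\bar q}=u^p\big(D'_pv^{\bar q}+v^{\bar s}C_{p\bar s}{}^{\bar q}\big)\,.$$
We use the divergence $(D'_p+\xi_p)u^p$, which is $K$-invariant because $D_{\bar q}u^p$ is equivariant. The derivatives of $v$ cancel in (2.1), leaving
$$\beta(u,v)=v^{\bar q}\Big\{\big([D'_p,D'_{\bar q}]-C_{p\bar q}{}^{\hat B}D_{\hat B}\big)u^p+u^p\big((D^r+\xi^r)C_{\bar qpr}-D'_{\bar q}\xi_p\big)\Big\}\,.\tag{B.2}$$

The first term in the braces equals
$$X_{\bar q}{}^r[D_p,D_r]u^p+X_p{}^{\bar s}[D_{\bar s},D_{\bar q}]u^p-D_{\hat B}X_{p\bar q}\,D^{\hat B}u^p\,.$$
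Apply (B.1) to the last product, with $p=(\alpha,a)$ and $\bar q=(\beta,b)$. The terms in which $J_0$ acts on $X$ are
$$-f^\gamma{}_{\sigma\alpha}X^\sigma{}_\beta\,J^a_{\gamma,-2}u^\alpha+f^\gamma{}_{\sigma\beta}X_\alpha{}^\sigma J^b_{\gamma,-2}u^\alpha\,,$$
and they cancel the two commutators. The term in which $J_0$ acts on $u$ equals $-u^p\,J^a_{-2}\cdot J^a_0X_{p\bar q}$.

In the second term of (B.2) we have $C_{\bar qpr}=D_pX_{r\bar q}-D_rX_{p\bar q}$ and
$$[D^r,D_p]X_{r\bar q}=-J^a_{-2}\cdot J^a_0X_{p\bar q}\,.$$
Collecting all contributions, the coefficient of $u^pv^{\bar q}$ is
$$-\mathcal SX_{p\bar q}+B_{p\bar q}+D_p\chi_{\bar q}\,,\qquad\chi_{\bar q}=(D^r+\xi^r)X_{r\bar q}\,.$$
By (5.5), $\chi$ is equivariant, so the last term is pure gauge. This proves (5.8).

### B.2 Scalar curvature

A local trivialisation of the fibres at the zeroes gives an equivariant frame $\Lambda_{\hat A}{}^{\hat B}e_{\hat B}$, where $\Lambda$ has one adjoint block for each zero. The $D_p$ project to a basis of $TM$. At any given point of $\mathcal P$, we can therefore arrange that $\Lambda=1$ and $D_p\Lambda=0$.

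At that point, (5.4) gives $C_{pqr}=0$ and $C_{pq\bar r}=D_{\bar r}\Lambda_{pq}$. The divergences of the chiral frame vectors are $(D_r+\xi_r)\Lambda_p{}^r$. The right-hand side of (5.10) is thus
$$\xi^p\xi_p+2D^p\xi_p+2D^pD^r\Lambda_{pr}-\tfrac12D_{\bar r}\Lambda_{pq}\,D^{\bar r}\Lambda^{pq}\,.$$

Let $\Theta=\sum_af^{\alpha\beta\gamma}J^a_{\gamma,-2}\Lambda^a_{\alpha\beta}$, where $\Lambda^a$ is the block at $x_a$. Since $\Lambda$ is orthogonal and $D_p\Lambda=0$, the third term is $[D^p,D^r]\Lambda_{pr}=\Theta$. Equivariance gives $J^a_{\gamma,0}\Lambda^a_{\alpha\beta}=-f_{\gamma\alpha\beta}$, so (B.1) yields $D_{\bar r}\Lambda_{pq}D^{\bar r}\Lambda^{pq}=2\Theta$. The last two terms cancel, which proves (5.11).
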